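\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\half}{{1/2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A descent theorem for multiple $t$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple $t$-values, interpolated values, motivic multiple zeta values, Galois descent}

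\begin{abstract}
Every multiple $t$-value is a combination of alternating multiple zeta values, and some are combinations of ordinary ones. We show that a motivic multiple $t$-value $t(I)$ is of the second kind if and only if $t(P)$ is divisible by $\pi^2$ for every initial segment $P$ of $I$ that is followed by a $1$. The same holds for interpolated values. We deduce this from a stronger result: the Galois group of alternating over ordinary multiple zeta values acts on $t$-values by deconcatenation. As an application, $t^\half(I)$ is a combination of multiple zeta values whenever each $1$ in $I$ is preceded by an odd number of even parts. This condition is also necessary when the first part of $I$ is large.
\end{abstract}

\maketitle

\section{Introduction}

For a composition $I=(n_1,\dots,n_\ell)$, write $|I|$ for its sum, $\ell(I)$ for its length and $\bar I$ for its reverse. Call $I$ \emph{admissible} if it is empty or $n_\ell\ge2$. For such $I$, Hoffman's multiple $t$-value \cite{Ho} and its interpolation in the manner of Yamamoto \cite{Ya} are
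\[
t(I)=\sum_{\substack{0<k_1<\dots<k_\ell\\ k_i\text{ odd}}}\frac1{k_1^{n_1}\cdots k_\ell^{n_\ell}},
\qquad
t^r(I)=\sum_J r^{\ell(I)-\ell(J)}\,t(J).
\]
Here $J$ runs over the compositions obtained from $I$ by changing some commas to plus signs, and $t(\emptyset)=1$. Thus $t^0=t$ and $t^1=t^\star$. Throughout, $r\ge0$ is rational.

From now on these symbols denote the motivic versions. They lie in the algebra $\cH$ of motivic alternating multiple zeta values, which contains the algebra $\cZ$ of motivic multiple zeta values (MZV's). An element of $\cH$ is called \emph{unramified} if it lies in $\cZ$. For example, in
\[
t(1,2)=-\tfrac12t(3)+t(2)\log2,\qquad t(2,1,2)=\tfrac34t(5)-\tfrac12t(2)t(3),
\]
the second value is unramified and the first is not.

Murakami \cite{Mu} proved that $t(I)$ is unramified when no part of $I$ equals $1$, and Charlton, Hoffman and Sato \cite{CHS} recently made this descent explicit. Charlton \cite{Ch} found unramified values that contain a $1$, and asked for a characterization of all unramified $t(I)$. The best results in this direction are due to Xu and Zhao \cite{XZ}. They showed that $t(P,1,J)$ is unramified when $J$ is nonempty and contains no $1$, and
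\begin{equation}\label{eq:XZ}
P=(\{a\}^n),\quad P=(a,b,a)\quad\text{or}\quad P=(2,1,3,2),\qquad a,b\text{ even},\ n\ge1,
\end{equation}
where $\{a\}^n$ means $n$ copies of $a$. They also gave a ramified family. The proofs in \cite{Mu,Ch,XZ} apply the recursive criterion of Glanois \cite{Gl} to one family at a time.

Our main result gives a necessary and sufficient condition, valid for every composition. Write $\xi\equiv\eta$ if $\xi-\eta\in\zeta(2)\cH$. Values at non-admissible compositions are shuffle-regularized, as in Section~\ref{sec:gs}.

\begin{Thm}[Descent Theorem]\label{thm:descent}
Let $I=(n_1,\dots,n_\ell)$ be admissible. Then $t^r(I)$ is unramified if and only if
\[
t^r(n_1,\dots,n_{j-1})\equiv0\qquad\text{for every $j$ with $n_j=1$.}
\]
\end{Thm}

Murakami's theorem is the case in which there is nothing to check. In general, the parts after the last $1$ are irrelevant. We will in fact determine how ramified each $t^r(I)$ is (Theorem~\ref{thm:level}).

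The Descent Theorem turns divisibility by $\pi^2$ into Galois descent. The Symmetry Theorem of Charlton and Hoffman \cite{CH} is a rich source of such divisibility. From a motivic form of their parity corollary we obtain the following.

\begin{Thm}\label{thm:half}
Let $I$ be admissible, and suppose that each $1$ in $I$ is preceded by an odd number of even parts. Then $t^\half(I)$ is unramified.
\end{Thm}

These compositions may contain any number of $1$'s. They are counted by the tribonacci numbers, whereas those in Murakami's theorem are counted by the Fibonacci numbers. The reversal symmetry itself gives families that work for every $r$.

\begin{Thm}\label{thm:pal}
Let $a,b$ be even, let $n\ge1$, and let $P$ be one of
\[
(\{a\}^n),\qquad (\{a\}^n,b,\{a\}^n),\qquad (\{a,b\}^n,a).
\]
If $J$ is nonempty and contains no $1$, then $t^r(P,1,J)$ is unramified.
\end{Thm}

For $n\ge2$ and $a\neq b$, the last two families are not covered by \eqref{eq:XZ}. When the first part is large, we can show that there are no further descents.

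\begin{Thm}\label{thm:converse}
Let $I=(n,Q,1,J)$, where $Q$ is any composition, $J$ is nonempty and contains no $1$, and $n\ge\max(2,4|Q|^2)$.
\begin{enumerate}
\item[(i)] $t^\half(I)$ is unramified if and only if $I$ satisfies the hypothesis of Theorem~\ref{thm:half}.
\item[(ii)] For $r\ne\frac12$, $t^r(I)$ is unramified if and only if $Q$ is empty and $n$ is even.
\end{enumerate}
\end{Thm}

\begin{Rem}
By the period map, every descent asserted above also holds for the real numbers $t^r(I)$. The assertions that a value does \emph{not} descend are motivic only. Moreover, Theorem~\ref{thm:descent} is a criterion rather than a list. We do not determine all $P$ with $t^r(P)\equiv0$, so outside the range of Theorem~\ref{thm:converse} and Corollary~\ref{cor:four} we do not claim that our families are exhaustive.
\end{Rem}

\medskip
\noindent\textbf{Outline.} In Section~\ref{sec:proof} we compute the Galois action on the generating series of all $t$-values (Proposition~\ref{prop:cocycle}). We deduce that the conjugates of the derivation with respect to $\log 2$ act by deconcatenation (Theorem~\ref{thm:gs}), which implies Theorem~\ref{thm:descent}. In Section~\ref{sec:app} we prove the two symmetries of \cite{CH} motivically modulo $\pi^2$ and deduce Theorems~\ref{thm:half} and~\ref{thm:pal}. We then prove Theorem~\ref{thm:converse} and list the unramified $t$-values of length at most four.

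\section{Generating series version of the Descent Theorem}\label{sec:proof}

\subsection{Motivic alternating MZV's}\label{sec:mot}

We recall the facts that we need from \cite{Br,De,DG,Gl,Gl2,Go}. The graded algebra $\cH$ is spanned by the coefficients of the group-like series
\[
\Phi=\sum_{n\ge0}\ \sum_{c_1,\dots,c_n\in\{0,\pm1\}} I^{\mathfrak m}(0;c_1,\dots,c_n;1)\,e_{c_1}\cdots e_{c_n}.
\]
These are the motivic iterated integrals of the forms $ds/(s-c)$, with $I^{\mathfrak m}(0;0;1)=I^{\mathfrak m}(0;1;1)=0$. For $n\ge2$ we have $t(n)=(1-2^{-n})\zeta(n)$, and $\zeta(n)\equiv0$ if and only if $n$ is even.

The quotient $\cA=\cH/\zeta(2)\cH$ is a connected graded Hopf algebra, in which $\log2,\zeta(3),\zeta(5),\dots$ are nonzero primitive elements. There is a coaction $\Delta\colon\cH\to\cA\otimes\cH$. Put $U=\operatorname{Spec}\cA$. For $g\in U(\Q)$ and $\xi\in\cH$, write $\xi(g)\in\Q$ for the value of $\xi$ at $g$, and $g\xi=(g\otimes\id)\Delta\xi\in\cH$ for the Galois action. This action fixes $\zeta(2)$. Since $\cA$ is a polynomial algebra, $\xi\equiv0$ if and only if $\xi(g)=0$ for all $g$.

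Let $F_+=\Phi(g)$, and let $F_-$ be obtained from $F_+$ by exchanging $e_1$ and $e_{-1}$. Goncharov's formula for $\Delta$, written as Ihara's action, reads
\begin{equation}\label{eq:ihara}
g\Phi=\Phi\big(e_0,\,F_+e_1F_+^{-1},\,F_-e_{-1}F_-^{-1}\big)\,F_+ .
\end{equation}
Here and below, operators on $\cH$ act on series coefficientwise. The formula holds equally for points of $U$ over $\Q[\eps]/(\eps^2)$. In particular, let $\sigma$ be a linear form on $\cA$ that vanishes on $1$ and on products of elements of positive weight. Then $\sigma$ defines such a point, which acts as $1+\eps(\sigma\otimes\id)\Delta$.

Let $\partial=(\sigma_0\otimes\id)\Delta$, where $\sigma_0$ is supported in weight $1$ and $\sigma_0(\log2)=1$. Put $\partial^g=g^{-1}\circ\partial\circ g$.

\begin{Def}
The \emph{ramification level} of $\xi\in\cH$ is the least $e\ge0$ such that $\partial^{g_0}\cdots\partial^{g_e}\xi=0$ for all $g_0,\dots,g_e\in U(\Q)$.
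\end{Def}

By the theorems of Deligne \cite{De} and Brown \cite{Br}, there is an isomorphism $\cH\cong\Q\langle f_1,f_3,f_5,\dots\rangle\otimes\Q[f_2]$ under which $\Delta$ is deconcatenation and $\cZ$ is spanned by the words without $f_1$. The operator $\partial$ removes an initial $f_1$, and the level of $\xi$ is the largest number of letters $f_1$ in a word of $\xi$. This gives the following form of Glanois's criterion.

\begin{Thm}[{cf. \cite[Corollary 2.4]{Gl}}]\label{thm:glanois}
An element of $\cH$ is unramified if and only if it has level $0$.
\end{Thm}

\subsection{The generating series of \texorpdfstring{$t$}{t}-values}\label{sec:gs}

Change variables by
\[
e_0=y,\qquad e_{\pm1}=-\tfrac12(u\pm x).
\]
The letters $y,u,x$ are dual to the forms $ds/s$, $s\,ds/(1-s^2)$ and $ds/(1-s^2)$. Expanding these in geometric series, we see that for admissible $I=(n_1,\dots,n_\ell)$ the value $t(I)$ is the coefficient in $\Phi$ of
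\[
x\,y^{n_1-1}\,u\,y^{n_2-1}\cdots u\,y^{n_\ell-1}.
\]
We take this as the definition of the motivic $t(I)$ for all nonempty $I$, and define $t^r(I)$ from it as in the introduction. For instance $t(1)=\frac12\log2$.

Let $\cJ$ be the closed two-sided ideal spanned by the words with an $x$ in some position other than the first. Modulo $\cJ$, every series $G$ can be written uniquely as $G_0+xG_L$, where $G_0$ and $G_L$ are series in $y,u$. If $G$ has constant term $c$, then
\begin{equation}\label{eq:prod}
(GG')_L=G_LG'_0+c\,G'_L .
\end{equation}

Put $z_n=y^{n-1}u$ and $z_I=z_{n_1}\cdots z_{n_\ell}$. The $z_I$ are the empty word together with the words in $y,u$ that end in $u$. Define
\[
\Theta=1+\Phi_Lu=\sum_I t(I)\,z_I .
\]

\begin{Prop}\label{prop:cocycle}
Let $g$ be a point of $U$, and put $F=\Phi(g)$. Let $\alpha_g$ be the substitution $y\mapsto F_0^{-1}yF_0$, $u\mapsto u$. Then
\[
g\Theta=\Theta(g)\cdot\alpha_g(\Theta).
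\]
\end{Prop}

\begin{proof}
Put $\tau=F_L$, so that $\Theta(g)=1+\tau u$. Exchanging $e_1$ and $e_{-1}$ changes the sign of $x$, so $F_\pm=F_0\pm x\tau$ modulo $\cJ$. By \eqref{eq:prod},
\[
F_\pm(u\pm x)F_\pm^{-1}=(F_0u\pm x\pm x\tau u)F_\pm^{-1}=F_0uF_0^{-1}\pm x\,\Theta(g)F_0^{-1}\pmod{\cJ}.
\]
Modulo $\cJ$, the substitution in \eqref{eq:ihara} is therefore
\[
y\mapsto y,\qquad u\mapsto F_0uF_0^{-1},\qquad x\mapsto x\,\Theta(g)F_0^{-1}.
\]
In particular it preserves $\cJ$. Applying \eqref{eq:prod} to \eqref{eq:ihara} gives
\[
(g\Phi)_L=\Theta(g)\,F_0^{-1}\,\Phi_L(y,F_0uF_0^{-1})\,F_0+\tau=\Theta(g)\,\alpha_g(\Phi_L)+\tau .
\]
Now multiply on the right by $u$ and add $1$.
\end{proof}

The next formula is equivalent to Charlton's computation of $D_1$ in \cite{Ch}.

\begin{Cor}\label{cor:d}
We have $\partial\Theta=u\Theta-\frac12\Theta u$.
\end{Cor}

\begin{proof}
Let $g$ be the point defined by $\sigma_0$. Since $I^{\mathfrak m}(0;-1;1)=\log2$, we have $F=1+\eps e_{-1}=1-\frac\eps2(u-x)$. Hence $\Theta(g)=1+\frac\eps2u$ and $F_0=1-\frac\eps2u$. Thus $\alpha_g=1+\frac\eps2\ad u$, and $\partial\Theta=\frac12u\Theta+\frac12[u,\Theta]$.
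\end{proof}

Interpolation is also a substitution. Let $S_r$ send $y\mapsto y+ru$ and $u\mapsto u$. Then $S_r(z_n)=\sum_{|K|=n}r^{\ell(K)-1}z_K$, and so
\[
\Theta^r\coloneqq S_r(\Theta)=\sum_It^r(I)\,z_I .
\]
Note that $S_rS_{r'}=S_{r+r'}$, and that $S_r$ fixes $z_1=u$.

\subsection{Deconcatenation}

Define elements $N^r(K)\in\cA$, of weight $|K|-1$, by
\[
N^r=\sum_KN^r(K)\,z_K\coloneqq\Theta^r\,z_1\,(\Theta^r)^{-1}\bmod\zeta(2).
\]

\begin{Thm}[Descent Theorem, generating series form]\label{thm:gs}
For every $g\in U(\Q)$,
\[
\partial^g\Theta^r=N^r(g)\,\Theta^r-\tfrac12\Theta^rz_1 .
\]
In particular, for admissible $I$,
\begin{equation}\label{eq:deconc}
\partial^g\,t^r(I)=\sum_{I=(K,J)}N^r(K)(g)\;t^r(J).
\end{equation}
\end{Thm}

\begin{proof}
Both $\Theta(g)$ and $\alpha_g$ have rational coefficients, and $\alpha_g(u)=u$. By Proposition~\ref{prop:cocycle} and Corollary~\ref{cor:d},
\[
\partial(g\Theta)=\Theta(g)\,\alpha_g\big(u\Theta-\tfrac12\Theta u\big)
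=\Theta(g)\,u\,\Theta(g)^{-1}\cdot g\Theta-\tfrac12(g\Theta)\,u .
\]
Apply $g^{-1}$ to the coefficients, and then apply $S_r$. This gives the first identity. The second follows because $z_I$ does not occur in $\Theta^rz_1$ when $I$ is admissible.
\end{proof}

\begin{Thm}\label{thm:level}
Let $I$ be admissible. The ramification level of $t^r(I)$ is the largest $e$ for which there is a factorization $I=(K_1,\dots,K_e,J)$ with $N^r(K_i)\ne0$ for all $i$.
\end{Thm}

\begin{proof}
Every $J$ in \eqref{eq:deconc} is again admissible, so we may iterate. Thus $\partial^{g_e}\cdots\partial^{g_1}t^r(I)$ is obtained from
\[
\sum_{I=(K_1,\dots,K_e,J)}N^r(K_1)\otimes\dots\otimes N^r(K_e)\otimes t^r(J)\ \in\ \cA^{\otimes e}\otimes\cH
\]
by evaluating the first $e$ factors at $g_1,\dots,g_e$. It vanishes for all $g_1,\dots,g_e$ if and only if this tensor is zero. A factorization of $I$ is determined by the weights $|K_1|,\dots,|K_e|$, so different terms lie in different multigraded components. Hence the tensor is zero if and only if each term is zero. Finally $t^r(J)\ne0$, since its period is positive.
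\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Theorems~\ref{thm:glanois} and~\ref{thm:level}, $t^r(I)$ is unramified if and only if the coefficient of $z_K$ in $N^r$ vanishes for every initial segment $K$ of $I$. The series over $\cA$ in $z_1,z_2,\dots$ with this property form a right ideal. Since $\Theta^r$ is invertible, $N^r$ lies in this ideal if and only if $N^r\Theta^r=\Theta^rz_1$ does. The coefficient of $z_K$ in $\Theta^rz_1$ is $t^r(P)$ if $K=(P,1)$, and is zero otherwise.
\end{proof}

\begin{Rem}
The series $N^r$ does not change if $\Theta^r$ is multiplied on the right by a power series in $z_1$ with constant term $1$. Hence Theorem~\ref{thm:descent} also holds for any regularization that differs from ours by such a factor.
\end{Rem}

\section{Applications}\label{sec:app}

\subsection{Symmetry modulo \texorpdfstring{$\pi^2$}{pi squared}}

For real values, Charlton and Hoffman \cite{CH} proved a reversal identity with explicit product terms. They deduced that $t^\half(I)$ is decomposable when $|I|\ge3$ and $|I|-\ell(I)$ is odd. We need motivic versions of both statements modulo $\zeta(2)$, so we prove these directly.

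\begin{Prop}\label{prop:sym}
Let $I$ be a nonempty composition.
\begin{enumerate}
\item[(i)] If $I$ has an odd number of even parts, then $t^\half(I)\equiv0$.
\item[(ii)] We have $\displaystyle\sum_{I=(K,J)}(-1)^{|J|}\,t^r(K)\,t^r(\bar J)\equiv0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $g\in U(\Q)$, and put $F=F_+$ and $\tau=F_L$ as before. Let $e_\infty=-e_0-e_1-e_{-1}=u-y$, and let $\iota$ be the substitution that exchanges $e_0$ with $e_\infty$ and fixes $e_{\pm1}$. Thus $\iota$ sends $y\mapsto u-y$ and fixes $u$ and $x$. We use two standard relations (cf. \cite[\S5]{DG} and \cite{En}): there is a series $G$ with constant term $1$ such that
\begin{gather}
G=F_+\,\iota(F_+)^{-1}=F_-\,\iota(F_-)^{-1},\label{eq:oct}\\
e_0+F_+e_1F_+^{-1}+F_-e_{-1}F_-^{-1}+Ge_\infty G^{-1}=0.\label{eq:special}
\end{gather}
We recall where they come from. The group $U$ acts on the de Rham fundamental groupoid of $\mathbb P^1\setminus\{0,\pm1,\infty\}$, based at the tangent vectors $\pm1$ at the punctures. The action does not distinguish opposite tangent vectors, fixes the residue at each base point, and commutes with $s\mapsto-s$ and $s\mapsto1/s$. The images under $g$ of the canonical paths from $0$ to $\pm1$ are $F_\pm$. Let $G$ be the image of the canonical path from $0$ to $\infty$. Factoring this path through $\pm1$ gives \eqref{eq:oct}. Applying $g$ to $e_0+e_1+e_{-1}+e_\infty=0$ gives \eqref{eq:special}.

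By \eqref{eq:oct}, $G$ is invariant under $x\mapsto-x$, so $G_L=0$. Applying \eqref{eq:prod} to $F=G\,\iota(F)$ now gives $\tau(y,u)=\tau(u-y,u)$. Therefore
\[
\Theta^\half(g)=1+\tau(y+\tfrac12u,\,u)\,u
\]
is even in $y$. The degree of $z_I$ in $y$ is $|I|-\ell(I)$, which has the same parity as the number of even parts of $I$. Since $g$ is arbitrary, this proves (i).

For (ii), let $\tau'x$ be the part of $F^{-1}$ made of the words whose only $x$ is the last letter. As $F$ is group-like, $F^{-1}$ is obtained from $F$ by reversing words and changing the sign of each letter. Hence
\[
1+\tau'u=\sum_I(-1)^{|I|}\,t(\bar I)(g)\,z_I .
\]
In \eqref{eq:special}, extract the words $xwx$ with $w$ a word in $y,u$. The term $e_0$ contributes nothing. Neither does $Ge_\infty G^{-1}$, because $G_L=0$ and $e_\infty$ does not involve $x$. The two middle terms are exchanged by $x\mapsto-x$, so they contribute equally. In $F(u+x)F^{-1}$ the middle letter is the first $x$, the last $x$, or a $u$, so the part we want is $x(\tau'+\tau+\tau u\tau')x$. This must vanish, which gives
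\[
(1+\tau u)(1+\tau'u)=1 .
\]
This is (ii) for $r=0$. The general case follows by applying $S_r$, since interpolation preserves weight and commutes with reversal.
\end{proof}

Part (ii) identifies $(\Theta^r)^{-1}$ modulo $\zeta(2)$. The coefficients in Theorem~\ref{thm:level} are therefore
\[
N^r(K)=\sum_{K=(P,1,Q)}(-1)^{|Q|}\,t^r(P)\,t^r(\bar Q)\bmod\zeta(2).
\]

\subsection{Descent of \texorpdfstring{$t^\half$}{t-half}-values}

Theorem~\ref{thm:half} is the case $e=0$ of the following.

\begin{Thm}
Let $I$ be admissible, and let $e$ be the number of $1$'s in $I$ that are preceded by an even number of even parts. Then $t^\half(I)$ has ramification level at most $e$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:sym}(i) and the formula above, $N^\half(K)\ne0$ forces $K=(P,1,Q)$, where $P$ and $Q$ each have an even number of even parts. So in a factorization as in Theorem~\ref{thm:level}, every $K_i$ contains one of the $1$'s counted by $e$.
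\end{proof}

\begin{Eg}
The values $t^\half(2a,\{1\}^n,b)$ are unramified for all $a\ge1$, $n\ge0$ and $b\ge2$. They include $t^\half(4,1,1,1,4)$, whose expansion in \cite[\S3.3]{CH} involves five irreducible alternating MZV's. In contrast, $t(2a,1,1,J)$ is ramified for every nonempty admissible $J$, because $t(2a,1)\equiv-\frac12t(2a+1)\not\equiv0$.
\end{Eg}

\begin{Rem}
Let $C_0(s)$ and $C_1(s)$ count, by weight, the compositions that satisfy the condition on $1$'s in Theorem~\ref{thm:half} and have an even, respectively odd, number of even parts. With $O=s^3/(1-s^2)$ and $E=s^2/(1-s^2)$, we have $C_0=1+OC_0+EC_1$ and $C_1=EC_0+(O+s)C_1$. The nonempty admissible ones are counted by
\[
C_0+C_1-1-sC_1=\frac{s^2}{1-s-s^2-s^3},
\]
which is the tribonacci series.
\end{Rem}

\subsection{Palindromic families}

\begin{proof}[Proof of Theorem~\ref{thm:pal}]
By Theorem~\ref{thm:descent} we must show that $t^r(P)\equiv0$. Each $P$ is a palindrome with even parts. Let $d$ be its length and $P_j$ its initial segment of length $j$. Proposition~\ref{prop:sym}(ii) gives
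\[
2t^r(P)\equiv-\sum_{0<j<d}t^r(P_j)\,t^r(P_{d-j}).
\]
For $P=(\{a\}^n)$, every term on the right vanishes by induction on $n$, the sum being empty for $n=1$. For $P=(\{a\}^n,b,\{a\}^n)$, one of $j$ and $d-j$ is at most $n$, so the first case applies to one factor. For $P=(\{a,b\}^n,a)$, one of $j$ and $d-j$ is odd. The corresponding segment is $(\{a,b\}^m,a)$ with $0\le m<n$, and we conclude by induction.
\end{proof}

Combining Theorem~\ref{thm:descent} with the third family in \eqref{eq:XZ} shows that $t(2,1,3,2)\equiv0$. So Theorem~\ref{thm:pal} does not account for all descents of $t$-values that contain a $1$.

\subsection{Ramified values}

To show that a value is ramified we need non-divisibility by $\zeta(2)$. For $m\ge1$, choose a linear form $\sigma_m$ on $\cA$ that is supported in weight $2m+1$, vanishes on products, and satisfies $\sigma_m(\zeta(2m+1))=2^{2m+1}$. This is possible because a nonzero primitive element is indecomposable. The derivation $\partial_m=(\sigma_m\otimes\id)\Delta$ preserves $\zeta(2)\cH$.

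Let $\cD_d$ be the span of all $t(I)$ with $\ell(I)\le d$, so that $\cD_0=\Q$. Put
\[
c_m(k,l)=(-1)^{l-1}\binom{2m}{l-1}-(-1)^{k-1}\binom{2m}{k-1}.
\]
The next lemma is the usual depth-graded formula (cf. \cite{Br2,JL}) in our normalization.

\begin{Lem}\label{lem:depth}
Let $I=(n_1,\dots,n_\ell)$ with $\ell\ge1$. Modulo $\cD_{\ell-2}$,
\begin{align*}
\partial_mt(I)={}&(2^{2m+1}-1)\,\delta_{n_1=2m+1}\,t(n_2,\dots,n_\ell)\\
&+\sum_{\substack{1\le i<\ell\\ n_i+n_{i+1}>2m+1}}c_m(n_i,n_{i+1})\,t(n_1,\dots,n_{i-1},n_i+n_{i+1}-2m-1,n_{i+2},\dots,n_\ell).
\end{align*}
In particular $\partial_m\cD_d\subset\cD_{d-1}$.
\end{Lem}

\begin{proof}
Proposition~\ref{prop:cocycle} gives $\partial_m\Theta=\sigma_m(\Theta)\,\Theta+D(\Theta)$, where $D$ is the derivation with $D(y)=[y,\psi]$ and $D(u)=0$, and $\psi=\sigma_m(\Phi_0)$. Here $\psi$ is a Lie polynomial of degree $2m+1$. The coefficient of $uy^{2m}$ in $\Phi_0$ is $\zeta(2m+1)-t(2m+1)=2^{-2m-1}\zeta(2m+1)$. So, up to terms of higher degree in $u$,
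\[
\psi=(\ad y)^{2m}u,\qquad \sigma_m(\Theta)=(2^{2m+1}-1)\,z_{2m+1}.
\]
To the same order,
\[
D(z_n)=[y^{n-1},\psi]\,u=\sum_{j=0}^{2m}(-1)^j\binom{2m}j\big(z_{n+2m-j}\,z_{j+1}-z_{2m-j+1}\,z_{n+j}\big).
\]
Now take the coefficient of $z_I$.
\end{proof}

\begin{Prop}\label{prop:nonzero}
Let $Q$ be nonempty, let $n\ge4|Q|^2$, and put $P=(n,Q)$. Then $t^r(P)\not\equiv0$, unless $r=\frac12$ and $|P|-\ell(P)$ is odd.
\end{Prop}

\begin{proof}
Put $B=|Q|$ and $w=n+B$. For $0\le d\le B$ and integers $m_1,\dots,m_d\in[B,2B-1]$, put
\[
\nabla=\partial_{m_d}\cdots\partial_{m_1},\qquad w'=w-\sum_j(2m_j+1).
\]
Since $\sum_j(2m_j+1)\le B(4B-1)<n$, we have $w'\ge2$. By Lemma~\ref{lem:depth}, $\nabla$ kills the weight $w$ part of $\cD_d$.

Let $K=(k,b_1,\dots,b_d)$ have weight $w$, with $k\ge n$. We claim that
\begin{equation}\label{eq:nabla}
\nabla\,t(K)=f_K\cdot t(w'),\qquad f_K=\prod_{j=1}^d(-1)^{b_j-1}\binom{2m_j}{b_j-1}.
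\end{equation}
Indeed, when we apply $\partial_{m_j}$, the current first part exceeds $2m_j+1$, while any two other parts have sum at most $B$. So only the term $i=1$ of Lemma~\ref{lem:depth} occurs, and its second binomial coefficient is zero. The error terms end up in $\cD_0$ and have weight $w'>0$, so they vanish. This proves \eqref{eq:nabla}.

\medskip\noindent\emph{Case 1: $|P|-\ell(P)$ is even.} Take $d=\ell(Q)$, so that $w'$ is odd. As $t^r(P)-t(P)\in\cD_d$, we have $\nabla t^r(P)=f_P\,t(w')$. Here $f_P\ne0$ and $t(w')\not\equiv0$. Hence $t^r(P)\not\equiv0$.

\medskip\noindent\emph{Case 2: $|P|-\ell(P)$ is odd and $r\ne\frac12$.} Take $d=\ell(Q)-1$, so that $w'$ is again odd. Let $P^{(i)}$ be obtained from $P$ by changing its $i$-th comma to a plus sign. From $S_r=S_{r-1/2}S_{1/2}$ we get
\[
t^r(P)-t^\half(P)-(r-\tfrac12)\sum_it(P^{(i)})\in\cD_d .
\]
Since $t^\half(P)\equiv0$ by Proposition~\ref{prop:sym}(i), it follows that
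\[
\nabla t^r(P)\equiv(r-\tfrac12)\,f\cdot t(w'),\qquad f=\sum_if_{P^{(i)}} .
\]
The products in \eqref{eq:nabla} for distinct $(b_1,\dots,b_d)$ are linearly independent polynomials in $m_1,\dots,m_d$. As $f$ is a nonempty sum of such products with positive multiplicities, it is a nonzero polynomial. Its degree in each variable is less than $B$, so it is nonzero at some integer point of $[B,2B-1]^d$. Hence $t^r(P)\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Every initial segment of $I$ that is followed by a $1$ has the form $P=(n,Q')$, with $Q'$ an initial segment of $Q$, and $Q'=Q$ occurs. If $Q'$ is empty, then $t^r(P)\equiv0$ exactly when $n$ is even. Otherwise, by Propositions~\ref{prop:nonzero} and~\ref{prop:sym}(i), $t^r(P)\equiv0$ exactly when $r=\frac12$ and $P$ has an odd number of even parts. Both claims now follow from Theorem~\ref{thm:descent}.
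\end{proof}

In small length no condition on the first part is needed.

\begin{Cor}\label{cor:four}
Let $I$ be admissible of length at most $4$, and suppose that $I$ contains a $1$. Then $t(I)$ is unramified if and only if $I$ is $(a,1,c)$, $(a,1,c,d)$ or $(a,a,1,c)$, with $a$ even and $c,d\ge2$.
\end{Cor}

\begin{proof}
These values are unramified by Theorem~\ref{thm:pal}. Conversely, suppose that $t(I)$ is unramified. By Theorem~\ref{thm:descent} we have $n_1\ne1$, and $n_2=1$ forces $n_1$ to be even. It remains to treat $n_3=1$, in which case $t(k,l)\equiv0$ for $(k,l)=(n_1,n_2)$.

If $k+l$ were odd, Proposition~\ref{prop:sym}(i) would give $t(k,l)\equiv-\frac12t(k+l)\not\equiv0$. So $k+l$ is even, and hence $l\ge2$. If $k$ and $l$ were odd, Lemma~\ref{lem:depth} with $2m+1=k$ would give
\[
\partial_mt(k,l)=\bigg(2^k-2+\binom{k-1}{l-1}\bigg)t(l)\not\equiv0 .
\]
If they were even and distinct, then with $2m=\min(k,l)$ it would give
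\[
\partial_mt(k,l)=\pm2m\,t\big(\max(k,l)-1\big)\not\equiv0 .
\]
So $k=l$ is even.
\end{proof}

\end{document}
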